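\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of convergence for cubic and polynomial averages]{A short proof of pointwise convergence for cubic and polynomial averages of non-commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q.~Chu and N.~Frantzikinakis proved that multiple ergodic averages along cubes, and along shifted polynomials, converge pointwise for arbitrary measure preserving transformations. Their argument rests on the Host--Kra structure theorem and on equidistribution on nilmanifolds. We give short proofs of both results that use only Birkhoff's ergodic theorem and textbook functional analysis. Nilsequences are replaced by multiple correlation sequences, and the two facts we need about these follow from the observation that they form compact convex sets.
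\end{abstract}

\subjclass[2020]{Primary: 37A30; Secondary: 28D05.}

\maketitle

\section{Main results}
This article contains new proofs of the two convergence theorems of Q.~Chu and N.~Frantzikinakis \cite{CF}, in their full generality. The principal one concerns averages along cubes, and its proof is complete at the end of Section~\ref{S:Cubic}. The second concerns averages along shifted polynomials and is treated by the same method in Section~\ref{S:Poly}.

\subsection{Cubic averages}
For $k\in\N$ let $V_k^*:=\{0,1\}^k\setminus\{(0,\ldots,0)\}$. For $\epsilon\in V_k^*$ and $n\in\Z^k$ write $\epsilon\cdot n:=\epsilon_1n_1+\cdots+\epsilon_kn_k$. The \emph{cubic averages} of functions $f_\epsilon$ under transformations $T_\epsilon$ are
\begin{equation}\label{E:Cubic}
\frac1{N^k}\sum_{n\in\{1,\ldots,N\}^k}\ \prod_{\epsilon\in V_k^*}f_\epsilon(T_\epsilon^{\epsilon\cdot n}x).
\end{equation}
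For a single transformation, mean convergence is due to V.~Bergelson \cite{Be00} when $k=2$ and to B.~Host and B.~Kra \cite{HK} in general. I.~Assani \cite{As07,As10} proved pointwise convergence for a single transformation, and for arbitrary transformations when $k=2$. The general case was settled in \cite[Theorem~1.1]{CF}.

\begin{theorem}\label{T:Cubic}
Let $k\in\N$ and let $(X,\X,\mu)$ be a probability space. For any measure preserving transformations $T_\epsilon\colon X\to X$ and any functions $f_\epsilon\in L^\infty(\mu)$, $\epsilon\in V_k^*$, the averages \eqref{E:Cubic} converge for almost every $x\in X$ as $N\to\infty$.
\end{theorem}

The proof in \cite{CF} has three parts. The averages are first bounded by Gowers--Host--Kra seminorms. Next, the orbits are replaced by nilsequences, using a non-ergodic form \cite{CFH} of the structure theorem of \cite{HK}. Finally, A.~Leibman's theorem on polynomial orbits in nilmanifolds \cite{Le} gives convergence. To our knowledge, no proof avoiding the structure theory has been given before.

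We use none of these tools. Our substitute for the structure theorem is the following statement, whose terms are defined in Section~\ref{S:Background}. Roughly speaking, a sequence is uniform if it has small cut norm on most long windows. It is structured if it can be approximated by linear combinations of sequences $\int S_1^nF_1\cdots S_\ell^nF_\ell\,d\nu$, where $S_1,\ldots,S_\ell$ are commuting transformations of an auxiliary probability space.

\begin{theorem}\label{T:Dec}
Let $T$ be a measure preserving transformation of a probability space $(X,\X,\mu)$ and let $f\in L^\infty(\mu)$ be real valued. For almost every $x\in X$, the sequence $(f(T^nx))$ is the sum of a uniform sequence and a structured sequence.
\end{theorem}

This is proved with a single orthogonal projection. Uniform sequences do not contribute to cubic averages, as one sees by translating the summation variable. What remains is the average of a correlation sequence, and we show that it converges by comparing two weak limit points in a Hilbert space (Lemma~\ref{L:Hilbert}).

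\subsection{Polynomial averages}
Theorem~\ref{T:Dec} and Lemma~\ref{L:Hilbert} also lead to the second convergence result, \cite[Theorem~1.3]{CF}.

\begin{theorem}\label{T:Poly}
Let $T_1,\ldots,T_\ell$ be measure preserving transformations of a probability space $(X,\X,\mu)$ and let $f_1,\ldots,f_\ell\in L^\infty(\mu)$. Let $p_1,\ldots,p_\ell\in\Z[t]$ be non-constant polynomials with non-constant pairwise differences and maximum degree $d$. If $b\colon\N\to\N$ satisfies $b(N)\to\infty$ and $b(N)/N^{1/d}\to0$, then the averages
$$
\frac1{Nb(N)}\sum_{m=1}^N\sum_{n=1}^{b(N)}\ \prod_{i=1}^\ell f_i(T_i^{m+p_i(n)}x)
$$
converge for almost every $x\in X$ as $N\to\infty$.
\end{theorem}

On the way to these theorems, it is shown in \cite{CF} that the Host--Kra factors are characteristic for both kinds of averages. We neither use nor reprove this.

\subsection{Sources of the ideas}
The plan of splitting individual orbits into uniform, structured, and small parts comes from \cite{CFH,CF}. Decompositions by means of dual functions are standard (see \cite{HK,Go}), and Frantzikinakis used dual functions along orbits in \cite{Fr15a}. Cut norms go back to \cite{FK}, and their arithmetic form can be found in \cite{CFZ}. In \cite{Fr15b}, Frantzikinakis showed that nilsequences are uniform limits of correlation sequences, and used this to deduce the existence of certain averages from mean convergence theorems. The point of our proof of Theorem~\ref{T:Dec} is that one can reach correlation sequences directly, without passing through nilsequences.

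The convergence of averages of correlation sequences (Propositions~\ref{P:Linear} and \ref{P:PolyCor}) is known: it follows from theorems of T.~Tao \cite{Ta}, T.~Austin \cite{Au10}, and M.~Walsh \cite{Wa}. We prove it from scratch. The mechanism behind Lemma~\ref{L:Hilbert} is that of Walsh's reducible functions, and other infinitary forms of it appear in \cite{Au15} and \cite[Lemma~3.1]{Li}. Since we need only weak convergence, it takes a few lines. Lastly, Section~\ref{S:Poly} uses Bergelson's PET induction \cite{Be87}, and the inductive step of Proposition~\ref{P:PolyUnif} follows \cite{CF}.

\subsection{General conventions and notation}
We write $\N:=\{1,2,\ldots\}$, $[N]:=\{1,\ldots,N\}$, and $\E_{n\in\Phi}:=|\Phi|^{-1}\sum_{n\in\Phi}$. The standard basis vectors are denoted by $e_i$. Our averages are multilinear, so we take all functions and Hilbert spaces to be real. Unless another domain is specified, a \emph{sequence} is a bounded map $a\colon\Z\to\R$, and we set
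$$
\norm{a}_B:=\limsup_{N\to\infty}\E_{n\in[N]}|a(n)|.
$$
Invertibility of $T$ is not assumed. When it fails, $f(T^nx)$ is read as $0$ for $n<0$. A \emph{F{\o}lner sequence} in $\Z^r$ consists of non-empty finite sets $\Phi_N$ such that $|(\Phi_N+h)\triangle\Phi_N|/|\Phi_N|\to0$ for every $h\in\Z^r$. The symbol $o(1)$ refers to $N\to\infty$.

\section{Background material}\label{S:Background}

\subsection{Basic facts}
Besides the weak-$*$ compactness of the set of probability measures on a compact metric space, we use three standard facts.

\begin{enumerate}
\item[(F1)] For a bounded measurable $g$, let $O_xg$ be the sequence $(g(T^nx))$. Birkhoff's theorem gives $\int\norm{O_xg}_B\,d\mu(x)=\norm{g}_{L^1(\mu)}$. By Fatou's lemma, if the $g_j$ are bounded functions with $\liminf_j\norm{g_j}_{L^1(\mu)}=0$, then $\liminf_j\norm{O_xg_j}_B=0$ for almost every $x$.
\item[(F2)] Let $\cA$ be an algebra of bounded measurable functions that contains the constants. Its closure in $L^2(\mu)$ is the $L^2$ space of the $\sigma$-algebra it generates. The orthogonal projection onto this closure is therefore a conditional expectation, and it preserves boundedness.
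\item[(F3)] Bounded sets in a Hilbert space are relatively weakly sequentially compact. If $g$ is a weak subsequential limit of $(g_H)$, then there are convex combinations $G_j$ of $\{g_H\colon H\geq j\}$ that converge to $g$ in norm (Mazur's lemma).
\end{enumerate}

\subsection{Correlation sequences}\label{SS:Cor}
Given maps $P_1,\ldots,P_\ell\colon\Z^r\to\Z^s$, let $K(P_1,\ldots,P_\ell)$ be the set of all $w\colon\Z^r\to[-1,1]$ of the form
\begin{equation}\label{E:Cor}
w(n)=\int\prod_{i=1}^\ell S^{P_i(n)}F_i\,d\nu .
\end{equation}
Here $(S^\gamma)_{\gamma\in\Z^s}$ ranges over all measure preserving actions of $\Z^s$ on all probability spaces $(Y,\nu)$, the $F_i\colon Y\to[-1,1]$ are arbitrary measurable functions, and $S^\gamma F:=F\circ S^\gamma$. We call $w$ a \emph{linear correlation sequence} if the $P_i$ are homomorphisms, and a \emph{polynomial correlation sequence} if they are polynomials with coefficients in $\Z^s$.

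Both classes are closed under products: let $\Z^s\times\Z^{s'}$ act coordinatewise on the product of the two spaces. The first class is also closed under linear substitutions of the variable $n$, and the second under polynomial substitutions, with integer coefficients in both cases.

\begin{lemma}\label{L:Compact}
The set $K(P_1,\ldots,P_\ell)$ is convex and closed under pointwise limits.
\end{lemma}
\begin{proof}
Push $\nu$ forward to $\Omega:=([-1,1]^\ell)^{\Z^s}$ by the map $y\mapsto(F_i(S^\gamma y))_{i,\gamma}$. This shows that $K(P_1,\ldots,P_\ell)$ consists exactly of the maps
$$
n\mapsto\int_\Omega\prod_{i=1}^\ell\omega_i(P_i(n))\,d\lambda(\omega),
$$
where $\lambda$ is a shift invariant probability measure on $\Omega$. These measures form a weak-$*$ compact convex set, and each integral is a continuous affine function of $\lambda$.
\end{proof}

\subsection{Uniform and structured sequences}
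Let $\ell\geq2$ and $H\in\N$. For $h\in[H]^\ell$ write $|h|:=h_1+\cdots+h_\ell$. The \emph{local cut norm} of a sequence $a$ is the non-negative sequence
\begin{equation}\label{E:Cut}
(\square_{\ell,H}a)(m):=\max_{\phi_1,\ldots,\phi_\ell}\ \E_{h\in[H]^\ell}\ a(m+|h|)\prod_{i=1}^\ell\phi_i(h),
\end{equation}
where the maximum is over all $\phi_i\colon[H]^\ell\to[-1,1]$ such that \emph{$\phi_i$ does not depend on $h_i$}. By multilinearity, it is attained at one of the finitely many tuples of $\{\pm1\}$-valued functions. We say that a sequence $a$ is
\begin{itemize}
\item \emph{uniform} if $\liminf_{H\to\infty}\norm{\square_{\ell,H}a}_B=0$ for every $\ell\geq2$;
\item \emph{structured} if for every $\delta>0$ there is a finite linear combination $w$ of linear correlation sequences on $\Z$ with $\norm{a-w}_B<\delta$;
\item \emph{good} if it is the sum of a uniform sequence and a structured one.
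\end{itemize}
Each of these properties depends only on the restriction of $a$ to $\N$.

\section{Decomposition and convergence for cubic averages}\label{S:Cubic}

\subsection{Averages of correlation sequences}
Fix a F{\o}lner sequence $(\Phi_N)$ in $\Z^r$. We say that $w\colon\Z^r\to\R$ \emph{has a mean} if $\E_{n\in\Phi_N}w(n)$ converges as $N\to\infty$.

\begin{lemma}\label{L:Hilbert}
Let $K$ be a convex set of maps $\Z^r\to\R$, closed under pointwise limits, all of whose elements have a mean. Let $(u_n)_{n\in\Z^r}$ be a bounded family in a Hilbert space such that, for every $h\in\Z^r$, the map $n\mapsto\langle u_{n+h},u_n\rangle$ belongs to $K$. Then $\E_{n\in\Phi_N}u_n$ converges weakly.
\end{lemma}
\begin{proof}
Let $v$ and $v'$ be weak limits of these averages along subsequences $(N_j)$ and $(N_j')$. It suffices to show that $v=v'$. By the F{\o}lner property, for every $n$ we have
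$$
\langle v,u_n\rangle=\lim_{j\to\infty}\E_{h\in\Phi_{N_j}}\langle u_{n+h},u_n\rangle .
$$
Thus $n\mapsto\langle v,u_n\rangle$ belongs to $K$, and so it has a mean. Computing this mean along $(N_j)$ and along $(N_j')$ gives $\langle v,v\rangle=\langle v,v'\rangle$. By symmetry $\langle v',v'\rangle=\langle v,v'\rangle$, and hence $\norm{v-v'}^2=0$.
\end{proof}

\begin{proposition}\label{P:Linear}
Every linear correlation sequence on $\Z^r$ has a mean.
\end{proposition}
\begin{proof}
We use induction on the number $\ell$ in \eqref{E:Cor}. If $\ell=1$, then $w$ is constant. If $\ell\geq2$, put $Q_i:=P_i-P_\ell$ and $u_n:=\prod_{i<\ell}S^{Q_i(n)}F_i\in L^2(\nu)$, so that $w(n)=\langle F_\ell,u_n\rangle$. For every $h$, the map
$$
n\mapsto\langle u_{n+h},u_n\rangle=\int\prod_{i<\ell}S^{Q_i(n)}\big(F_i\cdot S^{Q_i(h)}F_i\big)\,d\nu
$$
belongs to $K(Q_1,\ldots,Q_{\ell-1})$. By Lemma~\ref{L:Compact} and the induction hypothesis, Lemma~\ref{L:Hilbert} applies to this set, and so $w$ has a mean.
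\end{proof}

\subsection{The decomposition}
The idea is that the dual functions of the cut norm are, along every orbit, almost equal to correlation sequences on a finite group. By Lemma~\ref{L:Compact}, their weak limits give exact correlation sequences.

\begin{proof}[Proof of Theorem~\ref{T:Dec}]
We may assume that $T$ is invertible.\footnote{Say $|f|\leq1$. The law of $(f(T^nx))_{n\in\N}$ is the projection of a shift invariant measure on $[-1,1]^\Z$. By the invertible case and inner regularity, that measure is carried by a $\sigma$-compact set of good sequences. The projection of this set to $[-1,1]^\N$ is Borel and has full measure.}
Let $\cA$ be the linear span of the bounded measurable functions $g$ such that $O_xg$ is a linear correlation sequence for almost every $x$. This is an algebra containing the constants. Let $f^s$ be the orthogonal projection of $f$ onto its closure, and let $f^u:=f-f^s$. Both functions are bounded by (F2). Since $f^s$ is a limit in $L^1(\mu)$ of elements of $\cA$, (F1) shows that $O_xf^s$ is structured for almost every $x$.

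It remains to show that $O_xf^u$ is uniform for almost every $x$. Fix $\ell\geq2$ and put $\Psi_H(x):=(\square_{\ell,H}O_xf^u)(0)$. Then $\square_{\ell,H}O_xf^u=O_x\Psi_H$, so by (F1) it suffices to prove that
\begin{equation}\label{E:Goal}
\liminf_{H\to\infty}\int\Psi_H\,d\mu=0 .
\end{equation}
Given $H$, let $\phi_1(x,\cdot),\ldots,\phi_\ell(x,\cdot)$ attain the maximum that defines $\Psi_H(x)$. There are finitely many candidates, so the choice can be made measurably in $x$. Since $T$ preserves $\mu$, we have
\begin{equation}\label{E:Dual}
\int\Psi_H\,d\mu=\int f^u\,g_H\,d\mu,\qquad\text{where}\quad
g_H(x):=\E_{h\in[H]^\ell}\prod_{i=1}^\ell\phi_i(T^{-|h|}x,h).
\end{equation}

Fix $x$ and put $F_i(h):=\phi_i(T^{-|h|}x,h)$ for $h\in[H]^\ell$. Because $\phi_i$ does not depend on the $i$-th coordinate of its second argument,
$$
\phi_i(T^{n-|h|}x,h)=F_i(h-ne_i)\qquad\text{whenever } h_i-n\in[H].
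$$
Identifying $[H]^\ell$ with $(\Z/H\Z)^\ell$, we obtain for every $n\in\Z$
\begin{equation}\label{E:Approx}
\Big|g_H(T^nx)-\E_{h\in(\Z/H\Z)^\ell}\prod_{i=1}^\ell F_i(h-ne_i)\Big|\leq\frac{2\ell|n|}{H}.
\end{equation}
As a function of $n$, the average in \eqref{E:Approx} belongs to $K:=K(P_1,\ldots,P_\ell)$, where $P_i(n):=-ne_i$. The set $K$ depends on neither $x$ nor $H$.

Let $g$ be a weak subsequential limit of $(g_H)$ in $L^2(\mu)$, and take convex combinations $G_j\to g$ as in (F3). Along a subsequence they converge almost everywhere. Thus $|g|\leq 1$, and for almost every $x$ we have $G_j(T^nx)\to g(T^nx)$ along this subsequence, for all $n\in\Z$. By \eqref{E:Approx} and the convexity of $K$, there is $w_{j,x}\in K$ with $|G_j(T^nx)-w_{j,x}(n)|\leq2\ell|n|/j$ for all $n$. Since $K$ is closed, $O_xg\in K$ for almost every $x$. Hence $g\in\cA$ and $\int f^u g\,d\mu=0$. Together with \eqref{E:Dual}, this gives \eqref{E:Goal}.
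\end{proof}

\subsection{Convergence of cubic averages}
We state the final approximation step separately, as it will be used twice.

\begin{lemma}\label{L:Reduce}
Let $A_N(a_1,\ldots,a_t)$, $N\in\N$, be multilinear forms on sequences such that
\begin{enumerate}
\item[(i)] $\limsup_N|A_N|\leq C\norm{a_i}_B\prod_{j\neq i}\norm{a_j}_\infty$ for some constant $C$ and every $i$;
\item[(ii)] $A_N\to0$ whenever some $a_i$ is uniform;
\item[(iii)] $A_N$ converges whenever all the $a_i$ are linear correlation sequences.
\end{enumerate}
Then $A_N$ converges whenever all the $a_i$ are good.
\end{lemma}
\begin{proof}
Fix all the arguments except the $i$-th. The sequences $a_i$ for which $A_N$ converges form a vector space. By (i) it is closed with respect to $\norm{\cdot}_B$, and by (ii) it contains the uniform sequences. So if it contains all linear correlation sequences, it contains all good sequences. Starting from (iii), apply this for $i=1,\ldots,t$ in turn.
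\end{proof}

The reason (ii) holds for cubic averages is visible when $k=2$. In the product $a_1(n_1)\,a_2(n_2)\,a_3(n_1+n_2)$, replace $(n_1,n_2)$ by $(n_1+h_2,n_2+h_1)$. The result is $a_3(n_1+n_2+|h|)$ times a function of $h_2$ times a function of $h_1$, which is an expression of the form in \eqref{E:Cut}.

\begin{proof}[Proof of Theorem~\ref{T:Cubic}]
The case $k=1$ is Birkhoff's theorem, so let $k\geq2$. By Theorem~\ref{T:Dec}, for almost every $x$ all the sequences $(f_\epsilon(T_\epsilon^nx))$ are good. It therefore suffices to check the hypotheses of Lemma~\ref{L:Reduce} for
$$
A_N:=\E_{n\in[N]^k}\prod_{\epsilon\in V_k^*}a_\epsilon(\epsilon\cdot n).
$$
We may assume that $|a_\epsilon|\leq1$ for all $\epsilon$.

(i) The map $n\mapsto\epsilon\cdot n$ sends $[N]^k$ into $[kN]$ and takes each value at most $N^{k-1}$ times. Hence every sequence $a$ satisfies
\begin{equation}\label{E:Count}
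\limsup_{N\to\infty}\E_{n\in[N]^k}|a(\epsilon\cdot n)|\leq k\norm{a}_B .
\end{equation}

(ii) Suppose that $a_\epsilon$ is uniform, and let $\eta_1,\ldots,\eta_\ell$ be the other elements of $V_k^*$, where $\ell=2^k-2$. For each $i$ there is $v_i\in\Z^k$ with
$$
\epsilon\cdot v_i=1,\qquad\eta_i\cdot v_i=0 .
$$
Indeed, if some coordinate $\alpha$ lies in the support of $\epsilon$ but not in that of $\eta_i$, take $v_i=e_\alpha$. Otherwise take $v_i=e_\alpha-e_\beta$, with $\alpha$ in both supports and $\beta$ in the support of $\eta_i$ only.

Fix $H$. Replace $n$ by $n+h_1v_1+\cdots+h_\ell v_\ell$ and average over $h\in[H]^\ell$; this changes $A_N$ by $o(1)$. The factor indexed by $\epsilon$ becomes $a_\epsilon(\epsilon\cdot n+|h|)$, and the factor indexed by $\eta_i$ does not depend on $h_i$. Therefore
$$
|A_N|\leq\E_{n\in[N]^k}(\square_{\ell,H}a_\epsilon)(\epsilon\cdot n)+o(1).
$$
By \eqref{E:Count}, $\limsup_N|A_N|\leq k\norm{\square_{\ell,H}a_\epsilon}_B$ for every $H$, and so $A_N\to0$.

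(iii) If all the $a_\epsilon$ are linear correlation sequences, then $\prod_\epsilon a_\epsilon(\epsilon\cdot n)$ is a linear correlation sequence on $\Z^k$ (see Section~\ref{SS:Cor}), and Proposition~\ref{P:Linear} applies.
\end{proof}

\section{Uniformity estimates and convergence for polynomial averages}\label{S:Poly}
To prove Theorem~\ref{T:Poly} we check the hypotheses of Lemma~\ref{L:Reduce} once more. This time (ii) and (iii) each require a PET induction.

\subsection{Types of polynomial families}
Let $\cP$ be a finite list of non-constant polynomials in $n=(n_1,\ldots,n_r)$ with coefficients in $\Z^s$. The \emph{leading part} of a polynomial is its homogeneous part of top degree. The \emph{type} of $\cP$ is $(t_1,t_2,\ldots)$, where $t_j$ is the number of distinct leading parts of degree $j$ in $\cP$. Two types are compared at the largest index where they differ, and this is a well-ordering.

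Choose $P\in\cP$ of minimal degree, and let $\cP'$ be the list of those polynomials
\begin{equation}\label{E:PET}
Q(n+h)-P(n),\qquad Q(n)-P(n)\qquad(Q\in\cP)
\end{equation}
that are non-constant in $n$. Then \emph{$\cP'$ has smaller type than $\cP$}. Indeed, $Q(n+h)$ and $Q(n)$ have the same leading part, so $t_j$ is unchanged for $j>\deg P$ and drops by one for $j=\deg P$.

This is valid when $h$ is a fixed element of $\Z^r$, and also when $h$ is a tuple of indeterminates. In the second case, the members of $\cP'$ are polynomials in $n$ whose coefficients lie in the group $\Gamma\cong\Z^{s'}$ of polynomials in $h$, with coefficients in $\Z^s$ and degree at most $\max_{Q\in\cP}\deg Q$.

\subsection{Averages of polynomial correlation sequences}

\begin{proposition}\label{P:PolyCor}
Every polynomial correlation sequence on $\Z^r$ has a mean along every F{\o}lner sequence.
\end{proposition}
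\begin{proof}
After merging the factors with constant exponents, we may assume that $w\in K(0,\cP)$, where $\cP=(P_1,\ldots,P_\ell)$ is a list of non-constant polynomials. Thus $w(n)=\langle F_0,u_n\rangle$ with $u_n:=\prod_{i=1}^\ell S^{P_i(n)}F_i$. We use induction on the type of $\cP$, for all $s$ simultaneously. If $\cP$ is empty, then $w$ is constant. Otherwise, form $\cP'$ as in \eqref{E:PET} with $h$ indeterminate. For each particular $h\in\Z^r$,
$$
\langle u_{n+h},u_n\rangle=\int\prod_{i=1}^\ell S^{P_i(n+h)-P(n)}F_i\cdot S^{P_i(n)-P(n)}F_i\,d\nu .
$$
Letting $\gamma\in\Gamma$ act as $S^{\gamma(h)}$, we see that this function of $n$ belongs to $K(0,\cP')$, a set that does not depend on the particular $h$. By Lemma~\ref{L:Compact} and the induction hypothesis, Lemma~\ref{L:Hilbert} applies to this set, and so $w$ has a mean.
\end{proof}

\subsection{Uniformity estimates}
Let $b$ and $d$ be as in Theorem~\ref{T:Poly}. The sets $\Phi_N:=[N]\times[b(N)]$ form a F{\o}lner sequence in $\Z^2$. If $p\in\Z[t]$ has degree at most $d$, then $\max_{n\in[b(N)]}|p(n)|/N\to0$. Hence the substitution
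\begin{equation}\label{E:Sub}
m\mapsto m-p(n)
\end{equation}
changes an average of uniformly bounded terms over $(m,n)\in\Phi_N$ by $o(1)$.

Following \cite{CF}, we call a list $(q_1,\ldots,q_\ell)$ of non-constant polynomials in $\Z[t]$ \emph{nice} if $q_1$ has maximal degree and $q_1-q_i$ is non-constant for $i\neq1$.

\begin{proposition}\label{P:PolyUnif}
Let $\cP=(q_1,\ldots,q_\ell)$ be a nice list with $\deg q_1\leq d$, and let $a_1,\ldots,a_\ell$ be sequences bounded by $1$. If $a_1$ is uniform, then
$$
B_N:=\E_{m\in[N]}\Big|\E_{n\in[b(N)]}\prod_{i=1}^\ell a_i(m+q_i(n))\Big|\longrightarrow0 .
$$
\end{proposition}
\begin{proof}
We use induction on the type of $\cP$. Put $D:=\deg q_1$.

\emph{The linear case.} Let $D=1$. We may assume that $\ell\geq2$, since otherwise we can add $q_2=2q_1$ and $a_2=1$. Replace the absolute value by a sign $a_0(m)$, which depends on $N$, and apply \eqref{E:Sub} with $p=q_1$. This gives
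$$
B_N=\E_{(m,n)\in\Phi_N}\ a_1(m)\prod_{i=1}^\ell a_i'(m+c_in)+o(1),
$$
where the $c_i$ are non-zero integers and the $a_i'$ are translates of $a_0,a_2,\ldots,a_\ell$. Put $c:=|c_1\cdots c_\ell|$ and $v_i:=(c,-c/c_i)$. Fix $H\geq c$ and let $R:=\lfloor H/c\rfloor$. Translate $(m,n)$ by $\sum_ih_iv_i$ and average over $h\in[R]^\ell$. At the cost of $o(1)$, the summand becomes
$$
\E_{h\in[R]^\ell}\ a_1(m+c|h|)\prod_{i=1}^\ell\phi_i(h),
$$
where $\phi_i$ is bounded by $1$ and does not depend on $h_i$. For $h\in[H]^\ell$, put $\tilde\phi_i(h):=\phi_i(h/c)$ if $c$ divides $h_j$ for all $j\neq i$, and $\tilde\phi_i(h):=0$ otherwise. As $\ell\geq2$, the product of the $\tilde\phi_i$ vanishes outside $c[R]^\ell$. So the last average is at most $(H/R)^\ell(\square_{\ell,H}a_1)(m)$. It follows that $\limsup_NB_N\leq(2c)^\ell\norm{\square_{\ell,H}a_1}_B$ for every $H\geq c$, and hence $B_N\to0$.

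\emph{The general case.} Let $D\geq2$. Write $U(m,n):=\prod_ia_i(m+q_i(n))$ and
$$
C_N(h):=\E_{(m,n)\in\Phi_N}U(m,n+h)\,U(m,n).
$$
For fixed $H$, the F{\o}lner property and the Cauchy--Schwarz inequality give
$$
B_N^2\leq\E_{(m,n)\in\Phi_N}\big(\E_{h\in[H]}U(m,n+h)\big)^2+o(1)=\E_{h,h'\in[H]}C_N(|h-h'|)+o(1).
$$
So it suffices to show that $C_N(h)\to0$ for every sufficiently large $h$.

Choose $P\in\cP$ of minimal degree. Unless all the $q_i$ have the same leading part, we can and do choose it with leading part different from that of $q_1$. Form $\cP'$ as in \eqref{E:PET} with $h$ fixed, listing $q_1'(n):=q_1(n+h)-P(n)$ first.

We claim that $\cP'$ is nice for large $h$. For each $i$, the coefficient of $n^{D-1}$ in $q_1(n+h)-q_i(n)$ is a non-constant affine function of $h$, so it is non-zero for large $h$. Thus $\deg q_1'\geq D-1\geq1$, and $q_1'$ differs from each $q_i(n)-P(n)$ by a non-constant polynomial. It also differs by a non-constant polynomial from $q_i(n+h)-P(n)$ for $i\neq1$, because $\cP$ is nice. If all the $q_i$ have the same leading part, then every member of $\cP'$ has degree at most $D-1$. Otherwise $\deg q_1'=D$. In both cases $q_1'$ has maximal degree, which proves the claim.

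Now apply \eqref{E:Sub} with $p=P$ to $C_N(h)$, and bound by $1$ the factors that no longer depend on $n$. We get $|C_N(h)|\leq B_N'+o(1)$, where $B_N'$ has the same form as $B_N$ for the list $\cP'$, and its first sequence is again $a_1$. Since $\cP'$ has smaller type, $B_N'\to0$.
\end{proof}

\subsection{Convergence of polynomial averages}

\begin{proof}[Proof of Theorem~\ref{T:Poly}]
By Theorem~\ref{T:Dec}, it suffices to check the hypotheses of Lemma~\ref{L:Reduce} for
$$
A_N:=\E_{(m,n)\in\Phi_N}\prod_{i=1}^\ell a_i(m+p_i(n)),
$$
and we may assume that $|a_i|\leq1$. Property (i) follows from \eqref{E:Sub} with $p=p_i$. In the situation of (iii), the product is a polynomial correlation sequence on $\Z^2$, so Proposition~\ref{P:PolyCor} applies.

For (ii), suppose by symmetry that $a_1$ is uniform. Put $p_0:=0$ and $a_0:=1$, and choose $j\in\{0,\ldots,\ell\}\setminus\{1\}$ so that $\deg(p_1-p_j)$ is as large as possible. Since $p_i-p_j=(p_1-p_j)-(p_1-p_i)$, the list $(p_i-p_j)_{i\neq j}$, with $p_1-p_j$ placed first, is nice. Apply \eqref{E:Sub} with $p=p_j$ and bound $|a_j(m)|$ by $1$. Proposition~\ref{P:PolyUnif} then gives $A_N\to0$.
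\end{proof}

\end{document}
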